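\documentclass[12pt,fleqn]{article}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Uniform estimates for ratios of powers of characteristic polynomials
in the circular $\beta$-ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a bounded factor, the average of a product of finitely many
powers of the characteristic polynomial of the circular $\beta$-ensemble. The
estimate holds for every $\beta>0$ and for exponents of either sign and any size.
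It is uniform in the dimension and in the points of evaluation, which may lie
anywhere in the closed unit disc.

We apply it to the moments of moments at negative exponents. These follow the
Fyodorov--Keating growth rates below an explicit order, and are infinite from that
order on.

We also obtain the microscopic limit for merging singularities of mixed signs,
a question raised by Chhaibi, M\'eliot, Najnudel and Nikeghbali.
\end{abstract}

\section{Introduction}

The circular $\beta$-ensemble (C$\beta$E) is the law of $N$ points
$\zeta_1,\dots,\zeta_N$ on the unit circle $\T$, called eigenvalues, with density
\[
\frac1{Z_N}\prod_{1\le i<l\le N}|\zeta_i-\zeta_l|^\beta,\qquad
Z_N=\frac{\Gamma(1+\beta N/2)}{\Gamma(1+\beta/2)^N}.
\]
All integrals over $\T$ are taken with respect to normalized Lebesgue measure. Put
$P_N(z)=\prod_i(1-z\bar\zeta_i)$ and $\log P_N(z)=\sum_i\log(1-z\bar\zeta_i)$, with
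principal branches. We study the size of the joint moment
\begin{equation}\label{moment}
\E\,\Pi_N(\cC),\qquad
\Pi_N(\cC)=\prod_{j=1}^m\big|P_N(z_j)^{a_j}\big|
=\exp\Re\sum_{j=1}^m a_j\log P_N(z_j),
\end{equation}
where $\cC=\{(z_j,a_j)\}_{j=1}^m$ is a list of \emph{charges} subject to two
conditions:
\begin{itemize}
\item[(a)] $|z_j|\le1$ for all $j$, with repetitions allowed;
\item[(b)] $a_j\in\mathbb C$ and $\sum_j|a_j|\le\Lambda$, for some fixed $\Lambda>0$.
\end{itemize}
For real exponents, \eqref{moment} is the average of a ratio of powers of
$|P_N|$. For $\beta=2$ it is a Toeplitz determinant. A charge on $\T$ is then a
Fisher--Hartwig singularity, with root exponent $\Re a_j$ and with a jump governed
by $\Im a_j$.

We first recall what is known for $\beta=2$. The asymptotics at fixed distinct points
of $\T$ go back to Widom \cite{Widom} and Basor \cite{Basor}; see \cite{DIK} for
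the general theory. Claeys and Krasovsky \cite{CK} described the merging of two
singularities into an integrable one. For any $m$, and for $z_j\in\T$ and
$\Re a_j\ge0$, Fahs \cite{Fahs} proved that \eqref{moment} stays within a bounded
factor of
\begin{equation}\label{G}
G_N(\cC)=\prod_{j,l=1}^m d(z_j,z_l)^{-\Re(a_j\bar a_l)/(2\beta)},\qquad
d(z,w)=|1-z\bar w|+\frac1N,
\end{equation}
wherever the points are. This is the value predicted by treating $\log P_N$ as a
Gaussian field cut off at scale $1/N$. When the exponents are even integers there are
also exact ratio formulas, see \cite{CFZ}.

For general $\beta$, Assiotis and Najnudel \cite[Proposition 3.5]{AN} proved the upper
bound by \eqref{G} for nonnegative exponents. Chhaibi, M\'eliot, Najnudel and
Nikeghbali \cite{CMNN} recently obtained the Fisher--Hartwig formula, with its
constant, at separated points of $\T$ for all real exponents greater than $-1$. Their
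formula persists for points approaching at a rate $\delta_N$ with
$N\delta_N\to\infty$, if the negative exponents add up to more than $-2$, and
in a range of polynomial merging scales otherwise. On the scale $1/N$ their results
are for positive exponents. Merging with mixed signs is among the questions left
open in \cite[Section 13]{CMNN}.

Negative exponents bring in a new effect, and \eqref{G} is in general false for
them. Berry and Keating \cite{BeK} argued that a negative moment near the spectrum is
dominated by rare configurations in which several eigenvalues gather at the
singularity. For a single point, their prediction was confirmed by Forrester and
Keating \cite{FoK} for circular ensembles, using Jack polynomials.

Our main result covers all positions and all exponents. It says that the only
correction to \eqref{G} is an integral of Selberg type whose dimension does not
depend on $N$. Write
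\[
[u]=\min(1,N|u|),\qquad W_\cC(y)=\prod_{j=1}^m[y-z_j]^{\Re a_j},\qquad
U=\Big\{y\in\T:\min_j|y-z_j|<\frac1N\Big\}.
\]
Fix an integer $K\ge m\lceil\Lambda/\beta\rceil$, and define
\begin{equation}\label{L}
L_N(\cC)=1+\sum_{\nu=1}^{K}N^\nu\int_{U^\nu}\,
\prod_{1\le i<l\le\nu}[y_i-y_l]^\beta\prod_{i=1}^\nu W_\cC(y_i)\,dy_1\cdots dy_\nu .
\end{equation}

\begin{theorem}\label{main}
Let $\beta>0$. There are constants $C$ and $N_0$, depending only on
$\beta,m,\Lambda,K$, such that
\[
C^{-1}\,G_N(\cC)\,L_N(\cC)\le\E\,\Pi_N(\cC)\le C\,G_N(\cC)\,L_N(\cC)
\]
for all $N\ge N_0$ and all $\cC$ satisfying {\rm(a)} and {\rm(b)}.
\end{theorem}

The term of index $\nu$ in \eqref{L} accounts for the configurations in which the
charges capture $\nu$ eigenvalues. After coinciding charges are combined, both sides
are finite exactly when $\Re a_j>-1$ for every $z_j\in\T$. If
$\sum_j\min(\Re a_j,0)\ge-1+\varepsilon$ for a fixed $\varepsilon>0$, then
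$N\int_UW_\cC$ is bounded by H\"older's inequality, and hence so is $L_N$. In this
range \eqref{G} therefore holds for every $\beta$, with jumps included. Outside it,
$L_N$ can be arbitrarily large; an explicit evaluation is given in
Section~\ref{SecMicro}.

We write $A\lesssim B$ if $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. Constants
may depend on $\beta$, on bounds for the number and size of the charges, and on other
parameters declared fixed. They never depend on $N$, which is taken large, or on
the positions of the charges. We often use the following two properties of \eqref{G}.
Combining charges at the same point does not change $G_N$. Moving a charge by
$\mathcal O(1/N)$ changes $G_N$ by a bounded factor. A list of charges is called
\emph{regular} if all its points satisfy $|z|\le1-1/N$.

\section{Moments of moments at negative exponents}\label{SecMoM}

Fyodorov and Keating \cite{FK} predicted the growth of the $k$th moment of
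$\int_\T|P_N|^{q}$ for $q>0$. With $g=q^2/(2\beta)$ and $k>1$, the expected order is
$N^{kg}$ if $kg<1$, and $N^{k^2g-k+1}$ if $kg>1$. For $\beta=2$ and integer $k$ this
was established in \cite{CK,BK,Fahs}, and the critical case $kg=1$ was studied by
Keating and Wong \cite{KW}. For general $\beta$ and real $k$, the supercritical case
is treated in \cite{AN}, and the critical and subcritical cases in \cite{CMNN}. All
these results are for $q>0$.

Here we consider
\[
X_N=\int_\T|P_N(x)|^{-s}\,dx,\qquad 0<s<1,\qquad g=\frac{s^2}{2\beta}.
\]
For $s\ge1$ the integral diverges. By Morris's integral (see \cite{FW}),
\[
\E X_N=\prod_{j=0}^{N-1}
\frac{\Gamma(1+\beta j/2)\,\Gamma(1-s+\beta j/2)}{\Gamma(1-s/2+\beta j/2)^2}\asymp N^g .
\]
If $g<1$, then by Lambert and Najnudel \cite[Theorem 1]{LN}, $X_N/\E X_N$ converges in
law to the total mass of Gaussian multiplicative chaos on the circle. By the
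Fyodorov--Bouchaud formula \cite{FB}, proved by Remy \cite{Remy}, this mass has $k$th
moment $\Gamma(1-kg)/\Gamma(1-g)^k$ for $kg<1$. The limit does not depend on the sign
of the exponent. The moments of $X_N$ do, and to our knowledge they have not been
determined before. Let
\begin{equation}\label{kstar}
k_*=\min_{j\in\mathbb N,\ j>1/s}\ \frac{(j-1)(1+\beta j/2)}{js-1}.
\end{equation}
The minimum is attained, and $k_*>1$.

\begin{theorem}\label{MoM}
Let $\beta>0$ and $0<s<1$, and let $k>1$ be real. If $k\ge k_*$, then
$\E X_N^k=\infty$ for all large $N$. If $k<k_*$, then as $N\to\infty$,
\[
\E X_N^k\ \begin{cases}
\sim\dfrac{\Gamma(1-kg)}{\Gamma(1-g)^k}\,(\E X_N)^k&\text{if }kg<1,\\[2mm]
\asymp N\log N&\text{if }kg=1,\\[1mm]
\asymp N^{k^2g-k+1}&\text{if }kg>1.
\end{cases}
\]
\end{theorem}

In the last two cases we do not identify a leading constant. Which cases occur
depends on $\beta$. The $j$th quotient in \eqref{kstar} exceeds $1/g$ by an amount
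with the same sign as
\[
\tfrac\beta2(js-2)^2+\big(1-\tfrac\beta2\big)js^2-s^2 .
\]
For $\beta\ge2$ this is negative when $j$ is an integer nearest to $2/s$. So for
$\beta\ge2$ the moments always become infinite before the Fyodorov--Keating transition
is reached. For $\beta<2$ and $s\le1-\beta/2$ it is positive for all $j>1/s$, and
$k_*>1/g$. For example, if $s=1/2$, then $k_*=15$ and $1/g=16$ for $\beta=2$, while
$k_*=9$ and $1/g=8$ for $\beta=1$.

\subsection{Proof of Theorem \ref{MoM}}

\subsubsection{$k\ge k_*$}
Let $j$ attain the minimum in \eqref{kstar}, and fix $N\ge j$. In this paragraph
constants depend on $N$. For small $\rho=2^{-l}$, consider the event that
$\arg(\zeta_i/\zeta_1)\in[2i\rho,(2i+1)\rho]$ for $2\le i\le j$, and
$|\zeta_i-\zeta_1|\ge1/2$ for $i>j$. These events are disjoint and have probability
at least $c\rho^{(j-1)(1+\beta j/2)}$. On such an event, $|P_N|\le C\rho^j$ on an arc
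of length $\rho$, so $X_N\ge c\rho^{1-js}$. Hence
\[
\E X_N^k\ge c\sum_\rho\rho^{(j-1)(1+\beta j/2)-k(js-1)}=\infty .
\]

\subsubsection{The upper bound for $k<k_*$}
Let $M$ be the power of two with $N/2<M\le N$. We use the dyadic arcs $I\subset\T$ of
normalized length $|I|\ge1/M$, and call those of length $1/M$ \emph{cells}. Let
$\omega_I$ be the midpoint of $I$, and put
\[
z_I=(1-|I|)\,\omega_I,\qquad X_I=\int_I|P_N(x)|^{-s}dx .
\]
A list of cells splits into \emph{groups}, namely the classes of the equivalence
relation generated by being equal or adjacent. The threshold $k_*$ enters only through
the next lemma, which is proved in Section~\ref{SecCells}.

\begin{lemma}\label{cells}
Fix $\tau\in(1,k_*)$ and $p\in\mathbb N$. Let $J_1,\dots,J_p$ be cells, and let
$t_1,\dots,t_p>0$ have sum at most $\tau$ over each group. Then, for regular $\cR$,
\[
\E\Big[\Pi_N(\cR)\prod_{i=1}^pX_{J_i}^{t_i}\Big]\asymp
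N^{-\sum_it_i}\,G_N\big(\cR\cup\{(z_{J_i},-st_i)\}_{i=1}^p\big).
\]
\end{lemma}

To handle real $k$ we expand an integer power of $X_N$ and use concavity for the
remaining one, as is done for positive exponents in \cite{CMNN}. Given cells
$J_1,\dots,J_p$, call a dyadic arc \emph{free} if neither it nor its two neighbours of
the same length contain any $J_i$. Let $\cP$ consist of the maximal free arcs and the
cells that are not free. Then $\cP$ is a partition of $\T$, and each $I\in\cP$ lies
within distance $\mathcal O(|I|)$ of some $J_i$.

\begin{lemma}\label{frac}
Let $0<f\le1$ and $I\in\cP$. Give each $J_i$ the exponent $1$ and, if $I$ is a cell,
give $I$ the exponent $f$. Assume that these cells satisfy the hypothesis of
Lemma~\ref{cells}. Let $\cR$ be empty, or a single charge at $z_{I_0}$ with
$I_0\supset I$. Then
\[
\E\Big[\Pi_N(\cR)X_I^f\prod_{i=1}^pX_{J_i}\Big]\lesssim
N^{-p}\big(N^g|I|^{1+g}\big)^f\,
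G_N\big(\cR\cup\{(z_{J_i},-s)\}_{i=1}^p\cup\{(z_I,-sf)\}\big).
\]
\end{lemma}

\begin{proof}
If $I$ is a cell, this is Lemma~\ref{cells}. Otherwise $I$ is free. Put
$T=\Pi_N(\cR)|P_N(z_I)|^{-sf}\prod_iX_{J_i}$. By H\"older's inequality, the left hand
side is at most
\[
(\E T)^{1-f}\Big(\sum_{J\subset I}\E\big[T\,X_J\,|P_N(z_I)|^{s}\big]\Big)^f,
\]
where $J$ runs over cells. Each such $J$ forms a group of its own, so
Lemma~\ref{cells} applies to every expectation here. If $z$ is one of
$z_{J_i},z_I,z_{I_0}$, then $d(z_J,z)$ and $d(z_I,z)$ are both $\gtrsim|I|$ and differ
by $\mathcal O(|I|)$, so they are comparable. Adding the charges $(z_J,-s)$ and
$(z_I,s)$ therefore multiplies $G_N$ by a factor of order
\[
d(z_J,z_J)^{-g}\,d(z_I,z_I)^{-g}\,d(z_J,z_I)^{2g}\asymp(N|I|)^g .
\]
Thus the sum over $J$ is $\asymp|I|(N|I|)^g\,\E T$. Lemma~\ref{cells} for $\E T$
completes the proof.
\end{proof}

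Let $1<k<k_*$, and write $k=p+f$ with $p\in\mathbb N$ and $0<f\le1$. Then
\[
X_N^k\le\sum_{J_1,\dots,J_p}\ \sum_{I\in\cP}X_{J_1}\cdots X_{J_p}X_I^f .
\]
By symmetry it is enough to keep the arcs $I$ within distance $\mathcal O(|I|)$ of
$J_1$. There are $\mathcal O(1)$ of these for each dyadic length $\delta$. With
$r_{il}=d(z_{J_i},z_{J_l})$, they satisfy $d(z_I,z_{J_i})\asymp\delta+r_{1i}$.
Lemma~\ref{frac} gives
\begin{equation}\label{bigsum}
\E X_N^k\lesssim N^{kg}\cdot N^{-p}\sum_{J_1,\dots,J_p}\sum_\delta
\delta^{f+gf(1-f)}\prod_{i<l}r_{il}^{-2g}\prod_{i=1}^p(\delta+r_{1i})^{-2gf}.
\end{equation}

We estimate this sum by ordering its scales, in the manner of Hepp \cite{Hepp}. For
integer $k$, the corresponding integral was estimated in \cite[Section 2]{Fahs}.
Choose a minimal spanning tree of $\{1,\dots,p\}$ for the normalized arc distances
between the midpoints of the cells. Round its edge lengths up to dyadic numbers
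$t_e\in[1/M,1]$. At most $CN^p\prod_et_e$ lists of cells have a given tree and given
lengths. Add a vertex $0$, joined to $1$ by an edge of length $\delta$. Let $u_{il}$ be
the largest length on the path from $i$ to $l$. Then $r_{il}\asymp u_{il}$ and
$\delta+r_{1i}\asymp u_{0i}$. Hence $N^{-kg}\,\E X_N^k$ is at most a constant times
the sum, over trees and edge lengths, of
\begin{equation}\label{summand}
\delta^{f+gf(1-f)}\prod_{e\ne\{0,1\}}t_e\prod_{1\le i<l\le p}u_{il}^{-2g}
\prod_{i=1}^pu_{0i}^{-2gf}=\exp\Big(-\int_0^1E(r)\,\frac{dr}r\Big).
\end{equation}
To define $E$, give the vertex $0$ mass $f$ and the other vertices mass $1$. Consider
the graph formed by the edges shorter than $r$, and let $\mu_1,\mu_2,\dots$ be the
masses of those components that contain an edge. Then
\[
E(r)=\sum_c\varphi(\mu_c),\qquad\varphi(\mu)=(\mu-1)(1-g\mu).
\]
Indeed, write each power in \eqref{summand} as $t^b=\exp(-b\int_t^1dr/r)$. A component
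with $\nu$ vertices of mass $1$ contributes $\nu-1-g\nu(\nu-1)=\varphi(\nu)$. If it
also contains $0$, it contributes an extra
$f+gf(1-f)-2gf\nu=\varphi(\nu+f)-\varphi(\nu)$.

Let $t_-$ and $t_+$ be the smallest and largest edge lengths. We have $E(r)=0$ for
$r<t_-$, and $E(r)=\varphi(k)$ for $r>t_+$. For $t_-<r<t_+$ we have $1<\mu_c<k$ and
$0<\sum_c(\mu_c-1)\le k-1$, so that
\[
E(r)>(1-gk)\sum_c(\mu_c-1)\ge\min(0,\varphi(k)).
\]
Since $E$ has finitely many possible values, this inequality holds with a margin
$\varepsilon>0$. So \eqref{summand} is at most
$(t_-/t_+)^\varepsilon t_+^{\varphi(k)}$ if $\varphi(k)\ge0$, and at most
$(t_-/t_+)^\varepsilon t_-^{\varphi(k)}$ if $\varphi(k)<0$. Given $t_\pm$, there are
$\mathcal O((1+\log(t_+/t_-))^p)$ choices of the lengths. Summing, we obtain
\begin{equation}\label{upper}
\E X_N^k\lesssim\begin{cases}
N^{kg}&\text{if }kg<1,\\
N\log N&\text{if }kg=1,\\
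N^{kg-\varphi(k)}=N^{k^2g-k+1}&\text{if }kg>1.
\end{cases}
\end{equation}

\subsubsection{$k<k_*$ and $kg\ne1$}
If $kg<1$, apply \eqref{upper} with an exponent between $k$ and $\min(k_*,1/g)$. It
shows that $(X_N/\E X_N)^k$ is uniformly integrable. The claim now follows from the
results of \cite{LN,Remy} quoted above. If $kg>1$, then $X_N^k\ge\sum_JX_J^k$, and
Lemma~\ref{cells} gives $\E X_N^k\gtrsim N\cdot N^{-k}\cdot N^{k^2g}$. This matches
\eqref{upper}.

\subsubsection{$k<k_*$ and $kg=1$}
Let $I_0$ be a dyadic arc of length $\delta\in[8/M,1/2]$, and let $A$ and $A'$ be its
first and third quarters. The function $(x+y)^k-x^k-y^k$ increases in each variable, so
it is at least $(2^k-2)\min(x,y)^k$. Applying this at each bisection of a dyadic arc,
we get
\[
X_N^k\ge(2^k-2)\sum_{I_0}\min(X_A,X_{A'})^k .
\]
There are $1/\delta$ arcs of length $\delta$, and $\asymp\log N$ values of $\delta$. It
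therefore suffices to prove that
\begin{equation}\label{critgoal}
\E\min(X_A,X_{A'})^k\gtrsim N\delta .
\end{equation}

Let $\widetilde\E$ denote expectation under the law reweighted by
$|P_N(z_{I_0})|^{-sk}$. By Theorem~\ref{main}, this weight has mean
$\asymp\delta^{-gk^2}$. Put
\[
\xi=\frac{X_A\,|P_N(z_{I_0})|^s}{N^g\delta^{1+g}},\qquad
\xi'=\frac{X_{A'}\,|P_N(z_{I_0})|^s}{N^g\delta^{1+g}}.
\]
Expand $X_AX_{A'}$ over cells $J\subset A$ and $J'\subset A'$. The three values of $d$
between distinct points among $z_J,z_{J'},z_{I_0}$ are all $\asymp\delta$. By
Lemma~\ref{cells}, each pair $J,J'$ contributes $\asymp(N\delta)^{-2}$ to
$\widetilde\E[\xi\xi']$. Hence $\widetilde\E[\xi\xi']\asymp1$.

Fix $f\in(0,1]$ with $1+f<k$. For each pair $J,J'$, form the partition $\cP$. Its
members that meet $A$ are contained in $A$ and lie within distance $\mathcal O(|I|)$ of
$J$, so there are $\mathcal O(1)$ of each length. Use $X_A^f\le\sum_IX_I^f$, and apply
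Lemma~\ref{frac} with $\cR=\{(z_{I_0},-s(k-2-f))\}$. Compared with the previous
paragraph, we have added the charges $(z_I,-sf)$ and $(z_{I_0},sf)$. Among the values
of $d$ involving these two points, $d(z_I,z_I)$ and $d(z_I,z_J)$ are $\asymp|I|$, and
the others are $\asymp\delta$. So the triple $J,J',I$ contributes to
$\widetilde\E[\xi\xi'\xi^f]$ at most a constant times
\[
(N\delta)^{-2}\,(|I|/\delta)^{f(1+g)-gf^2-2gf}
=(N\delta)^{-2}\,(|I|/\delta)^{\varphi(1+f)} .
\]
Since $\varphi(1+f)>0$, we can sum over $I$. The same argument applies to $A'$, and
thus $\widetilde\E[\xi\xi'(\xi+\xi')^f]\lesssim1$.

It follows that, for a sufficiently large constant $B$,
\[
1\lesssim\widetilde\E\big[\xi\xi'\mathbf 1_{\{\xi+\xi'\le B\}}\big]
\le B\,\widetilde\E\min(\xi,\xi').
\]
By Jensen's inequality, $\widetilde\E\min(\xi,\xi')^k\gtrsim1$. The left hand side of
\eqref{critgoal} is therefore $\gtrsim\delta^{-gk^2}(N^g\delta^{1+g})^k=N\delta$. This
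proves Theorem~\ref{MoM}.\qed

\section{Merging on the microscopic scale}\label{SecMicro}

We first evaluate \eqref{L} for a cluster that shrinks faster than the mean spacing.
For $A\in\mathbb R$ and $0<\rho\le1/2$, let
\[
\ell_A(\rho)=\prod_{i\ge0,\ \beta i+1\le A}\ \int_\rho^1t^{\beta i-A}\,dt .
\]
If the product has $\nu\ge0$ factors, then
\begin{equation}\label{ell}
\ell_A(\rho)\asymp\rho^{\,\nu+\beta\nu(\nu-1)/2-\nu A},
\end{equation}
except that a factor $\log(1/\rho)$ appears on the right when $(A-1)/\beta$ is a
nonnegative integer.

\begin{corollary}\label{cluster}
Fix distinct $w_1,\dots,w_m$ with $\Im w_j\ge0$, and exponents with $\Re a_j>-1$
whenever $w_j$ is real. Put $A=-\sum_j\Re a_j$. Uniformly for $0<\rho\le1/2$ and large
$N$,
\[
\E\prod_{j=1}^m\big|P_N(e^{i\rho w_j/N})^{a_j}\big|
\asymp N^{|\sum_ja_j|^2/(2\beta)}\,\ell_A(\rho).
\]
\end{corollary}

For $m=1$ and $w_1=i$, the power of $\rho$ is the Berry--Keating exponent
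\cite{BeK,FoK}. The corollary shows that the same exponent governs any such cluster,
even when each of its singularities is integrable.

\begin{proof}
Let $\cC$ be the corresponding list of charges. Since
$G_N(\cC)\asymp N^{|\sum a_j|^2/(2\beta)}$, it suffices by Theorem~\ref{main} to show
that
\begin{equation}\label{Lell}
L_N(\cC)\asymp\ell_A(\rho).
\end{equation}
If $\rho$ is bounded below, both sides are $\asymp1$, so let $\rho$ be small. Put
$y=e^{iu/N}$. The set $U$ contains $\{|u|\le1/2\}$ and is contained in $\{|u|\le2\}$.
On the latter set, the $\nu$th integrand in \eqref{L} is comparable to
\[
\prod_{0\le i<l<\nu}|u_i-u_l|^\beta\prod_{i=0}^{\nu-1}v(u_i),\qquad
v(u)=\prod_j|u-\rho w_j|^{\Re a_j}.
\]
Let $R=1+2\max_j|w_j|$. Then $v(u)\asymp|u|^{-A}$ for $|u|\ge R\rho$, and
$\int_{|u|\le R\rho}v\asymp\rho^{1-A}$.

For the upper bound, order the variables so that $|u_0|\le|u_1|\le\cdots$. The first
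product is then $\lesssim\prod_i(|u_i|+\rho)^{\beta i}$. Hence the $\nu$th term is
$\lesssim\prod_{i<\nu}\int_\rho^1t^{\beta i-A}dt\lesssim\ell_A(\rho)$.

For the lower bound, let $\nu\le K$ be the number of factors in $\ell_A$; we may assume
$\nu\ge1$. Restrict to $u_i\in[4^iR\rho,\,2\cdot4^iR\rho]$ for $i\le\nu-2$, and to
$u_{\nu-1}\in[4^{\nu-1}R\rho,\,1/2]$. The integrand is then
$\asymp\prod_iu_i^{\beta i-A}$, and its integral is $\asymp\ell_A(\rho)$.
\end{proof}

Next we identify the limit on the scale $1/N$. For $\alpha>-1$, the C$\beta$E reweighted
by $|P_N(1)|^\alpha$ is the circular Jacobi ensemble with parameter $\alpha/2$. Li and
Valk\'o \cite{LV} proved that under this law
\begin{equation}\label{LV}
e^{-iw/2}\,P_N(e^{iw/N})/P_N(1)\ \longrightarrow\ \mathcal Z_{\beta,\alpha}(w)
\end{equation}
in distribution, locally uniformly in $w\in\mathbb C$. The limit is a random entire
function, the Hua--Pickrell stochastic zeta function. As noted in
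\cite[Section 13]{CMNN}, passing to moments of mixed signs requires the uniform
integrability of inverse products. Theorem~\ref{main} provides it.

\begin{corollary}\label{limit}
Let $a_1,\dots,a_m$ be real, with $\alpha=\sum_ja_j>-1$. Let $w_j^{(N)}\to w_j$ in the
closed upper half plane. Assume that $\sum_{j:\,w_j=x}\min(a_j,0)>-1$ for every real
$x$. Then
\[
\lim_{N\to\infty}
\frac{\E\prod_j|P_N(e^{iw_j^{(N)}/N})|^{a_j}}{\E|P_N(1)|^\alpha}
=\E\prod_{j=1}^m\big|e^{iw_j/2}\mathcal Z_{\beta,\alpha}(w_j)\big|^{a_j}\in(0,\infty).
\]
\end{corollary}

\begin{proof}
Put $R_j=|P_N(e^{iw_j^{(N)}/N})/P_N(1)|$. The quotient on the left is the circular
Jacobi expectation of $\prod_jR_j^{a_j}$. For small $\varepsilon>0$, consider the
circular Jacobi expectations of $\prod_jR_j^{(1+\varepsilon)a_j}$ and of each
$R_j^{-\varepsilon}$. Each equals $\E\Pi_N(\cC)/\E|P_N(1)|^\alpha$ for a list $\cC$ of
total charge $\alpha$ within $\mathcal O(1/N)$ of the point $1$. So
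$G_N(\cC)\asymp N^{\alpha^2/(2\beta)}$. The negative exponents that accumulate at any
one real $w$ add up to more than $-1$, so $L_N(\cC)$ is bounded by H\"older's
inequality. By Theorem~\ref{main}, all these expectations are bounded. The bounds for
$R_j^{-\varepsilon}$ and Fatou's lemma show that $\mathcal Z_{\beta,\alpha}(w_j)\ne0$
almost surely. Hence $\prod_jR_j^{a_j}$ converges in law by \eqref{LV}, and the
remaining bound gives uniform integrability.
\end{proof}

\section{Method of proof of Theorem \ref{main}}\label{SecMethod}

We will remove a bounded number of eigenvalues while keeping the scale $1/N$ fixed. We
therefore write $\E_n$, $P_n$ and $\Pi_n$ for the ensemble with $n$ eigenvalues. The
quantities $d$, $[\,\cdot\,]$, $G_N$ and the notion of regularity always refer to $N$.

The first ingredient is a Gaussian approximation, proved in Section~\ref{SecLoop}. Its
error stays bounded down to distance $1/n$ from the circle.

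\begin{proposition}\label{gauss}
There is $C=C(\beta,\Lambda)$ such that, if $n\ge1$, $0<\delta\le1$,
$|z_j|\le1-\delta$ for all $j$, and {\rm(b)} holds, then
\[
\Big|\log\E_n\Pi_n(\cC)
+\frac1{2\beta}\sum_{j,l}a_j\bar a_l\log(1-z_j\bar z_l)\Big|\le\frac C{n\delta}.
\]
\end{proposition}

To compare an arbitrary list of charges with a regular one, define for $\omega\in\T$
\[
x_1=\Big(1-\frac1N\Big)\omega,\qquad x_2=\Big(1-\frac2N\Big)\omega,\qquad
\Theta_\omega=1+\big|\log P_n(x_2)-\log P_n(x_1)\big| .
\]

\begin{lemma}\label{compare}
Fix $R\ge2$, and let $n\le N$. For any positions of the eigenvalues, at most
$C\Theta_\omega$ of them lie within $R/N$ of $\omega$. If $|z|\le1$,
$|z-\omega|\le R/N$ and $P_n(z)\ne0$, then
\[
\log P_n(z)=\log P_n(x_1)+\sum_{i=1}^n\log[\zeta_i-z]+\mathcal O(\Theta_\omega).
\]
\end{lemma}

\begin{proof}
For $\zeta\in\T$ put $t=N^2|\zeta-\omega|^2$ and $q(\zeta)=1/(1+t)$. Let $r_i=|x_i|$.
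From $|\zeta-r\omega|^2=r|\zeta-\omega|^2+(1-r)^2$ we get
\[
\Big|\frac{\zeta-x_2}{\zeta-x_1}\Big|^2=\frac{r_2t+4}{r_1t+1}
\ge\frac{r_2}{r_1}\big(1+3q(\zeta)\big).
\]
Now $\log(1+3q)\ge q$ on $[0,1]$, and $\log(r_1/r_2)\le2/N$ for $N\ge4$. Hence
$\sum_iq(\zeta_i)\le2\Theta_\omega$, which gives the first statement.

Let $F(z)=\log(1-z\bar\zeta)$ and $c=(z-x_1)/(x_2-x_1)$, so that $|c|\le R+1$. We claim
that
\[
F(z)-\log[\zeta-z]=F(x_1)+c\big(F(x_2)-F(x_1)\big)+\mathcal O(q(\zeta)).
\]
If $|\zeta-\omega|\ge2R/N$, then $[\zeta-z]=1$, and $|F''|\le4|\zeta-\omega|^{-2}$ on
the convex hull of $z,x_1,x_2$. In this case the claim is Taylor's formula. Otherwise
$q(\zeta)\gtrsim1$, and each of $F(z)-\log[\zeta-z]$, $F(x_1)$ and $F(x_2)$ equals
$-\log N+\mathcal O(1)$. Summing the claim over the eigenvalues proves the lemma.
\end{proof}

From now on, $\Theta$ denotes a sum of a bounded number of terms $\Theta_\omega$. We say
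that $\Theta$ \emph{covers} $\cC$ if each point of $\cC$ with $|z|>1-1/N$ lies within
$\mathcal O(1/N)$ of one of these $\omega$. Let $\cC^*$ be the regular list obtained by
moving each such point radially to modulus $1-1/N$. If $\Theta$ covers $\cC$, then
Lemma~\ref{compare} gives
\begin{equation}\label{factor}
\Pi_n(\cC)=\Pi_n(\cC^*)\,e^{\mathcal O(\Theta)}\prod_{i=1}^nW_\cC(\zeta_i),\qquad
\#\{i:\zeta_i\in U\}\lesssim\Theta .
\end{equation}
The next lemma shows that the factor $e^{\mathcal O(\Theta)}$ costs only a constant.

\begin{lemma}\label{regular}
Fix $\lambda\in\mathbb R$. For regular $\cR$ and $N/2\le n\le N$,
\[
\E_n\big[\Pi_n(\cR)\,e^{\lambda\Theta}\big]\asymp G_N(\cR).
\]
\end{lemma}

\begin{proof}
For $\lambda=0$ this is Proposition~\ref{gauss} with $\delta=1/N$. Indeed, for regular
points $|1-z\bar w|\asymp d(z,w)$ and $|\arg(1-z\bar w)|<\pi/2$. For $\lambda>0$ the
lower bound follows at once. For the upper bound, note that
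\[
e^{\lambda\Theta_\omega}\le e^\lambda\sum_{c=\pm1\pm i}
\big|P_n(x_2)^{\lambda c}P_n(x_1)^{-\lambda c}\big| .
\]
Each term adds two opposite regular charges at distance $1/N$ from each other, which
changes $G_N$ by a bounded factor. For $\lambda<0$ the upper bound is immediate, and
the lower bound follows from
$(\E_n\Pi_n)^2\le\E_n[\Pi_ne^{\lambda\Theta}]\,\E_n[\Pi_ne^{-\lambda\Theta}]$.
\end{proof}

The second ingredient, proved in Section~\ref{SecCapture}, treats the singular factor
in \eqref{factor}.

\begin{proposition}\label{capture}
Fix $\lambda\in\mathbb R$. Let $\cC$ satisfy {\rm(a)} and {\rm(b)}, let $\Theta$ cover
$\cC$, and let $\cR$ be regular. Then
\[
\E_N\Big[\Pi_N(\cR)\,e^{\lambda\Theta}\prod_{i=1}^NW_\cC(\zeta_i)\Big]
\asymp G_N(\cR)\,L_N(\cC).
\]
\end{proposition}

Theorem~\ref{main} follows from \eqref{factor} and Proposition~\ref{capture} with
$\cR=\cC^*$, since $G_N(\cC^*)\asymp G_N(\cC)$.

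The idea behind Proposition~\ref{capture} is the following. An eigenvalue held at $y$
acts on the others as a charge $(y,\beta)$. If we hold the
$\lceil\Lambda/\beta\rceil$ eigenvalues nearest to each $z_j$, their repulsion cancels
the singularity felt by all the remaining ones. Lemma~\ref{regular} then applies to
those remaining eigenvalues.

\section{The captured eigenvalues}\label{SecCapture}

\subsection{Removing eigenvalues}
Let $\cR$ be regular, let $\nu$ be bounded, and let $N/2\le n-\nu\le n\le N$. For
$y\in\T^\nu$ put
\[
\kappa_n(y)=\frac{n!}{(n-\nu)!}\,\frac{Z_{n-\nu}}{Z_n}\prod_{i<l}|y_i-y_l|^\beta
\prod_{i=1}^\nu\prod_{(z,a)\in\cR}\big|(1-z\bar y_i)^a\big| .
\]
Let $H(y;\zeta)\ge0$ be a function of $\nu$ chosen eigenvalues $y$ and of the remaining
eigenvalues $\zeta$, symmetric in the latter. Write $\sum H$ for its sum over all
ordered choices of $\nu$ distinct eigenvalues. Directly from the joint density,
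\begin{equation}\label{remove}
\E_n\Big[\Pi_n(\cR)\sum H\Big]=\int_{\T^\nu}\kappa_n(y)\,
\E_{n-\nu}\Big[H(y;\zeta)\,\Pi_{n-\nu}(\cR)\prod_{i=1}^\nu|P_{n-\nu}(y_i)|^\beta\Big]dy .
\end{equation}
Let $\cR_y=\cR\cup\{((1-1/N)y_i,\beta)\}_{i=1}^\nu$, which is regular. By \eqref{G},
\[
G_N(\cR_y)\asymp G_N(\cR)\,N^{\beta\nu/2}\prod_{i<l}d(y_i,y_l)^{-\beta}
\prod_{i=1}^\nu\prod_{(z,a)\in\cR}d(z,y_i)^{-\Re a}.
\]
We have $Z_{n-\nu}/Z_n\asymp N^{-\beta\nu/2}$ and $|y-y'|/d(y,y')\asymp[y-y']$. Also
$|(1-z\bar y)^a|\asymp d(z,y)^{\Re a}$ for regular $z$. Consequently
\begin{equation}\label{cancel}
\kappa_n(y)\,G_N(\cR_y)\asymp N^\nu\,G_N(\cR)\prod_{i<l}[y_i-y_l]^\beta .
\end{equation}

We record one consequence. For $y\in\T$ we have
$|\zeta-(1-1/N)y|^2\ge(1-1/N)|\zeta-y|^2$, and so
$|P_{n-1}(y)|\le2|P_{n-1}((1-1/N)y)|$. Taking $\nu=1$ in \eqref{remove} and
\eqref{cancel}, and using Lemma~\ref{regular}, we obtain
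\begin{equation}\label{density}
\E_n\Big[\Pi_n(\cR)\sum_{i=1}^nh(\zeta_i)\Big]
\lesssim\E_n\big[\Pi_n(\cR)\big]\cdot N\int_\T h\qquad\text{for all }h\ge0 .
\end{equation}

\subsection{Proof of Proposition \ref{capture}}
Write $W=W_\cC$ and $\Xi_\lambda=\Pi_N(\cR)e^{\lambda\Theta}\prod_iW(\zeta_i)$. For
$0\le\nu\le K$ and $y\in U^\nu$, put
\[
W_y(\zeta)=W(\zeta)\prod_{i=1}^\nu[\zeta-y_i]^\beta .
\]
Let $\widetilde\E_y$ be expectation for $N-\nu$ eigenvalues, under the law reweighted
by $\Pi_{N-\nu}(\cR_y)$. By Lemma~\ref{regular}, $\Theta$ has bounded exponential
moments of every order under $\widetilde\E_y$.

Let $\chi(y;\zeta)\in[0,1]$ be symmetric in $\zeta$ and vanish unless $y\in U^\nu$. We
evaluate $\E_N[\Xi_\lambda\sum\chi]$ by \eqref{remove}. Removing $\nu$ eigenvalues
changes $\Theta$ by $\mathcal O(1)$. Moreover $\Theta$ covers the charges
$(y_i,\beta)$, so \eqref{factor} applies to $\prod_i|P_{N-\nu}(y_i)|^\beta$. By
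Lemma~\ref{regular} and \eqref{cancel}, it follows that $\E_N[\Xi_\lambda\sum\chi]$
is bounded above and below by constant multiples of
\begin{equation}\label{key}
G_N(\cR)\,N^\nu\int_{U^\nu}\prod_{i<l}[y_i-y_l]^\beta\prod_{i=1}^\nu W(y_i)\;
\widetilde\E_y\Big[\chi\,e^{\lambda'\Theta}\prod_{i=1}^{N-\nu}W_y(\zeta_i)\Big]dy ,
\end{equation}
with $\lambda'=\lambda+C$ for the upper bound and $\lambda'=\lambda-C$ for the lower
bound.

\emph{Upper bound.} Put $K_0=\lceil\Lambda/\beta\rceil$. Let $\chi(y;\zeta)$ be the
indicator that $y\in U^\nu$ and that $W_y(\zeta_i)\le2^{\beta K_0}$ for every remaining
eigenvalue. We claim that, almost surely, $\chi=1$ for some $\nu\le K$ and some choice
of $\nu$ eigenvalues.

For each $j$, consider the eigenvalues at distance less than $1/N$ from $z_j$. Mark the
$K_0$ of them nearest to $z_j$, or all of them if there are fewer. Let $y$ list the
marked eigenvalues; there are at most $mK_0\le K$. Let $\zeta$ be an unmarked
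eigenvalue. If $\zeta\notin U$, then $W_y(\zeta)\le1$. If $\zeta\in U$, let $z_j$ be
the point of $\cC$ nearest to $\zeta$, and put $r=N|\zeta-z_j|\in(0,1)$. Then
$W(\zeta)\le r^{-\Lambda}$. Since $\zeta$ is unmarked, at least $K_0$ marked eigenvalues
are as close to $z_j$ as $\zeta$ is. Each of them satisfies $[\zeta-y_i]\le2r$. Hence
\[
W_y(\zeta)\le r^{-\Lambda}(2r)^{\beta K_0}\le2^{\beta K_0},
\]
which proves the claim.

It follows that $\E_N\Xi_\lambda\le\sum_{\nu=0}^K\E_N[\Xi_\lambda\sum\chi]$. Since
$W_y\le1$ outside $U$, the second part of \eqref{factor} gives
$\chi\prod_iW_y(\zeta_i)\le e^{C\Theta}$. So the expectation in \eqref{key} is bounded,
and summing over $\nu$ gives the upper bound.

\emph{Lower bound.} Fix $\nu\le K$, and let $\chi$ be the indicator that $y\in U^\nu$.
Then $\sum\chi\le(C\Theta)^\nu\lesssim e^\Theta$, so
$\E_N\Xi_\lambda\gtrsim\E_N[\Xi_{\lambda-1}\sum\chi]$. By Jensen's inequality, the
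logarithm of the expectation in \eqref{key} is at least
\[
-C\,\widetilde\E_y\Theta-C\sum_x\widetilde\E_y\sum_{i}\big|\log[\zeta_i-x]\big|,
\]
where $x$ runs over $z_1,\dots,z_m,y_1,\dots,y_\nu$. The first term is bounded. So is
the second, by \eqref{density} applied to $\cR_y$, because
$N\int_\T|\log[\zeta-x]|\,d\zeta\lesssim1$. Thus $\E_N\Xi_\lambda$ is at least a
constant times $G_N(\cR)$ times the $\nu$th term of \eqref{L}. This holds for each
$\nu=0,\dots,K$, which gives the lower bound.\qed

\subsection{Proof of Lemma \ref{cells}}\label{SecCells}
Let $\Theta=\sum_i\Theta_{\omega_{J_i}}$. By Lemma~\ref{compare}, for each cell $J$ in
the list,
\[
X_J=|J|\,|P_N(z_J)|^{-s}\,e^{\mathcal O(\Theta)}\,Y_J,\qquad
Y_J=\frac1{|J|}\int_JF(x)\,dx,\qquad F(x)=\prod_{i=1}^N[\zeta_i-x]^{-s}.
\]
Since $Y_J\ge1$, the lower bound follows from Lemma~\ref{regular}. Within a group,
$\prod Y_{J_i}^{t_i}\le\sum Y_{J_i}^\tau$. For the upper bound it therefore suffices to
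show that
\begin{equation}\label{Ygoal}
\E_N\Big[\Pi_N(\cR')\,e^{C\Theta}\prod_{J\in\mathcal J}Y_J^\tau\Big]\lesssim G_N(\cR'),
\end{equation}
where $\cR'$ is regular and $\mathcal J$ contains one cell from each group.

Put $h(x)=\min_i[\zeta_i-x]$, and let $0<\theta<1$. By H\"older's inequality,
\[
Y_J^\tau\le\Big(\frac1{|J|}\int_JF^\tau h^{\theta(\tau-1)}\Big)
\Big(\frac1{|J|}\int_Jh^{-\theta}\Big)^{\tau-1}.
\]
The last average is $\lesssim\Theta$, since $\mathcal O(\Theta)$ eigenvalues lie within
$1/N$ of $J$. For $x\in J$ with $h(x)>0$, choose $\rho\in\{1/2,1/4,\dots\}$ with
$\rho\le h(x)\le2\rho$, and put $x_\rho=e^{-\rho/N}x$. Then
$[\zeta_i-x_\rho]\le2[\zeta_i-x]$ for all $i$. The factor $2$ is needed only if
$|\zeta_i-x|<1/N$. Hence
\begin{equation}\label{Ybound}
Y_J^\tau\lesssim e^{C\Theta}\sum_\rho\rho^{\theta(\tau-1)}\,
\frac1{|J|}\int_J\prod_{i=1}^N[\zeta_i-x_\rho]^{-s\tau}\,dx .
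\end{equation}

Multiply \eqref{Ybound} over $J\in\mathcal J$. Then apply Proposition~\ref{capture} to
the list $\cC$ that has one charge $(x_\rho,-s\tau)$ for each $J$. The cells of
$\mathcal J$ are distinct and not adjacent, so these points are at least $3/N$ apart.
Therefore $L_N(\cC)$ is at most a constant times the product of the values of $L_N$ for
the single charges. By \eqref{Lell}, \eqref{ell} and rotation invariance, each of these
values is
\[
\lesssim\rho^{\,\nu+\beta\nu(\nu-1)/2-\nu s\tau}\log(1/\rho),
\]
for an integer $\nu\ge0$ that depends only on $s\tau$ and $\beta$. So the sums over
$\rho$ converge for $\theta$ close to $1$, provided that
\[
\tau-1+\nu+\tfrac\beta2\nu(\nu-1)-\nu s\tau
=(\nu-1)(1+\beta\nu/2)-\tau(\nu s-1)>0 .
\]
For $\nu=0$ this holds because $\tau>1$. For $1\le\nu\le1/s$ it holds because $s<1$.
For $\nu>1/s$ it holds because $\tau<k_*$. This proves \eqref{Ygoal}.\qed

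\section{The Gaussian approximation}\label{SecLoop}

We prove Proposition~\ref{gauss} by Johansson's method of loop equations \cite{Joh},
which was applied to the C$\beta$E on mesoscopic scales by Lambert \cite{Lam}. To avoid
logarithmic losses we test the equation against the conjugate of its own quadratic
term. This device is taken from Bourgade, Mody and Pain \cite{BMP}.

\subsection{The loop equation}
Suppose that $|z_j|\le1-\eta$ for all $j$, where $0<\eta\le1$. Let $\widetilde\E$ denote
expectation under the law reweighted by $\Pi_n(\cC)$, and let $\|\cdot\|$ be the
corresponding $L^2$ norm. Constants in this section depend only on $\beta$ and
$\Lambda$. For $|z|<1$ put
\[
u_z(\zeta)=\frac z{\zeta-z},\qquad
S(z)=\sum_{l=1}^nu_z(\zeta_l)=-z\,\frac{P_n'(z)}{P_n(z)},
\]
\[
A_j(z)=\sum_lu_z(\zeta_l)\,u_{z_j}(\zeta_l),\qquad
B_j(z)=\sum_lu_z(\zeta_l)\,\overline{u_{z_j}(\zeta_l)} .
\]
Write $\zeta_l=e^{i\theta_l}$ and $\partial_l=\partial/\partial\theta_l$. The logarithm
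of the reweighted density has $l$th derivative
\[
\frac\beta2\sum_{l'\ne l}\cot\frac{\theta_l-\theta_{l'}}2
+\frac i2\sum_j\Big(a_ju_{z_j}(\zeta_l)-\bar a_j\overline{u_{z_j}(\zeta_l)}\Big).
\]
We have $\sum_l\partial_lu_z(\zeta_l)=-izS'(z)$. Symmetrizing in $l$ and $l'$ gives
\[
\sum_{l\ne l'}u_z(\zeta_l)\cot\frac{\theta_l-\theta_{l'}}2
=-i\sum_{l\ne l'}u_z(\zeta_l)\big(1+u_z(\zeta_{l'})\big)
=-i\big(S(n+S)-zS'\big).
\]
The density is absolutely continuous in each angle for every $\beta>0$, so we may
integrate by parts. For every smooth function $F$ of the angles, we obtain
\begin{equation}\label{loop}
\widetilde\E\Big[F\,(\beta Y+R)+2i\sum_lu_z(\zeta_l)\,\partial_lF\Big]=0,
\end{equation}
where
\[
Y=S(z)\big(n+S(z)\big),\qquad
R=(2-\beta)\,zS'(z)+\sum_j\big(\bar a_jB_j(z)-a_jA_j(z)\big).
\]

\begin{lemma}\label{apriori}
For $|z|\le1-\eta/4$ we have $\|S(z)\|\lesssim1/\eta$.
\end{lemma}

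\begin{proof}
Let $\sigma<\infty$ be the supremum of $\|S(z)\|$ over this disc. The Poisson kernel
identity
\begin{equation}\label{poisson}
\sum_l\frac{1-|z|^2}{|\zeta_l-z|^2}=n+2\Re S(z)
\end{equation}
gives $\sum_l|\zeta_l-z|^{-2}\le4(n+2|S(z)|)/\eta$ on the disc. Each of $|zS'|$, $|A_j|$
and $|B_j|$ is at most $\sum_l(|\zeta_l-z|^{-2}+|\zeta_l-z_j|^{-2})$. Hence
$\|R\|\lesssim(n+\sigma)/\eta$.

Take $F=\overline Y$ in \eqref{loop}. Then
\[
\Big|\sum_lu_z(\zeta_l)\,\partial_lF\Big|\le(n+2|S|)\sum_l|\zeta_l-z|^{-3}
\lesssim\frac{(n+|S|)^2}{\eta^2}.
\]
It follows that $\|Y\|^2\lesssim\|Y\|(n+\sigma)/\eta+(n+\sigma)^2/\eta^2$, and so
$\|Y\|\lesssim(n+\sigma)/\eta$.

On the other hand, $\Re S\ge-n/2$ by \eqref{poisson}. Thus $|n+S|\ge\max(n/2,|S|)$, and
\[
\|Y\|\ge\max\big(n\|S\|/2,\ \|S\|^2\big)\ge\tfrac13\|S\|\,(n+\|S\|).
\]
Taking the supremum over $z$ gives $\sigma(n+\sigma)\lesssim(n+\sigma)/\eta$.
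\end{proof}

\begin{lemma}\label{mean}
For $|z|\le1-\eta/2$,
\[
D(z):=\widetilde\E S(z)+\frac1\beta\sum_j\frac{\bar a_j\,z\bar z_j}{1-z\bar z_j}
=\mathcal O\Big(\frac{|z|}{n\eta^2}\Big).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{apriori} and Cauchy's formula, $\|S'(z)\|\lesssim\eta^{-2}$ on this disc.
Partial fractions give
\[
A_j(z)=z_j\,\frac{S(z)-S(z_j)}{z-z_j}-S(z_j),\qquad
B_j(z)=\frac{z\bar z_j}{1-z\bar z_j}\Big(n+S(z)+\overline{S(z_j)}\Big).
\]
The difference quotient is an average of $S'$ over a segment in the disc, and
$|1-z\bar z_j|\ge\eta$. Therefore $A_j$ and $B_j-nz\bar z_j/(1-z\bar z_j)$ both have
norm $\mathcal O(\eta^{-2})$. Also $\widetilde\E|S|^2\lesssim\eta^{-2}$. Now
\eqref{loop} with $F=1$ reads $\beta nD(z)=\mathcal O(\eta^{-2})$. Since $D$ is analytic
and $D(0)=0$, the Schwarz lemma supplies the factor $|z|$.
\end{proof}

\subsection{Proof of Proposition \ref{gauss}}
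We move all the charges outwards together, so that only one scale is involved at a
time. For $0\le r\le1-\delta$, put $z_j(r)=z_j$ if $|z_j|\le r$, and
$z_j(r)=rz_j/|z_j|$ otherwise. Let $\cC(r)=\{(z_j(r),a_j)\}_{j=1}^m$, and
\[
\Phi(r)=\log\E_n\Pi_n(\cC(r))
+\frac1{2\beta}\sum_{j,l}a_j\bar a_l\log\big(1-z_j(r)\overline{z_l(r)}\big).
\]
The function $\Phi$ is real, continuous and piecewise smooth, with $\Phi(0)=0$. Let
$D_r$ be the function of Lemma~\ref{mean} for $\cC(r)$, with $\eta=1-r$.
Differentiating, and using the Hermitian symmetry of the double sum, we find
\[
\Phi'(r)=-\frac1r\,\Re\sum_{j:\,|z_j|>r}a_j\,D_r\big(z_j(r)\big)
=\mathcal O\Big(\frac1{n(1-r)^2}\Big).
\]
Integration gives $\Phi(1-\delta)=\mathcal O(1/(n\delta))$. Since $\cC(1-\delta)=\cC$,
the proposition is proved.\qed

\begin{thebibliography}{99}
\small
\bibitem{AN} T. Assiotis and J. Najnudel, Moments of C$\beta$E field partition function,
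$\mathsf{Sine}_\beta$ correlations and stochastic zeta, arXiv:2602.08739.
\bibitem{BK} E. C. Bailey and J. P. Keating, On the moments of the moments of the
characteristic polynomials of random unitary matrices, \emph{Comm. Math. Phys.} 371 (2019).
\bibitem{Basor} E. Basor, Asymptotic formulas for Toeplitz determinants,
\emph{Trans. Amer. Math. Soc.} 239 (1978).
\bibitem{BeK} M. V. Berry and J. P. Keating, Clusters of near-degenerate levels dominate
negative moments of spectral determinants, \emph{J. Phys. A} 35 (2002).
\bibitem{BMP} P. Bourgade, K. Mody and M. Pain, Optimal local law and central limit
theorem for $\beta$-ensembles, \emph{Comm. Math. Phys.} 390 (2022).
\bibitem{CMNN} R. Chhaibi, P.-L. M\'eliot, J. Najnudel and A. Nikeghbali, Fisher--Hartwig
asymptotics and critical moments for the circular beta ensemble, arXiv:2611.02205.
\bibitem{CK} T. Claeys and I. Krasovsky, Toeplitz determinants with merging
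singularities, \emph{Duke Math. J.} 164 (2015).
\bibitem{CFZ} J. B. Conrey, D. W. Farmer and M. R. Zirnbauer, Autocorrelation of ratios
of $L$-functions, \emph{Commun. Number Theory Phys.} 2 (2008).
\bibitem{DIK} P. Deift, A. Its and I. Krasovsky, Asymptotics of Toeplitz, Hankel, and
Toeplitz+Hankel determinants with Fisher--Hartwig singularities,
\emph{Ann. of Math.} 174 (2011).
\bibitem{Fahs} B. Fahs, Uniform asymptotics of Toeplitz determinants with
Fisher--Hartwig singularities, \emph{Comm. Math. Phys.} 383 (2021).
\bibitem{FoK} P. J. Forrester and J. P. Keating, Singularity dominated strong
fluctuations for some random matrix averages, \emph{Comm. Math. Phys.} 250 (2004).
\bibitem{FW} P. J. Forrester and S. O. Warnaar, The importance of the Selberg integral,
\emph{Bull. Amer. Math. Soc.} 45 (2008).
\bibitem{FB} Y. V. Fyodorov and J.-P. Bouchaud, Freezing and extreme-value statistics in
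a random energy model with logarithmically correlated potential,
\emph{J. Phys. A} 41 (2008).
\bibitem{FK} Y. V. Fyodorov and J. P. Keating, Freezing transitions and extreme values:
random matrix theory, $\zeta(1/2+it)$ and disordered landscapes,
\emph{Philos. Trans. R. Soc. A} 372 (2014).
\bibitem{Hepp} K. Hepp, Proof of the Bogoliubov--Parasiuk theorem on renormalization,
\emph{Comm. Math. Phys.} 2 (1966).
\bibitem{Joh} K. Johansson, On fluctuations of eigenvalues of random Hermitian matrices,
\emph{Duke Math. J.} 91 (1998).
\bibitem{KW} J. P. Keating and M. D. Wong, On the critical--subcritical moments of moments
of random characteristic polynomials: a GMC perspective,
\emph{Comm. Math. Phys.} 394 (2022).
\bibitem{Lam} G. Lambert, Mesoscopic central limit theorem for the circular
$\beta$-ensembles and applications, \emph{Electron. J. Probab.} 26 (2021).
\bibitem{LN} G. Lambert and J. Najnudel, Subcritical multiplicative chaos and the
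characteristic polynomial of the C$\beta$E, arXiv:2407.19817.
\bibitem{LV} Y. Li and B. Valk\'o, Operator level limit of the circular Jacobi
$\beta$-ensemble, \emph{Random Matrices Theory Appl.} 11 (2022), arXiv:2108.11039.
\bibitem{Remy} G. Remy, The Fyodorov--Bouchaud formula and Liouville conformal field
theory, \emph{Duke Math. J.} 169 (2020).
\bibitem{Widom} H. Widom, Toeplitz determinants with singular generating functions,
\emph{Amer. J. Math.} 95 (1973).
\end{thebibliography}
\end{document}
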